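\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bG}{{\bf G}}
\newcommand{\Mp}{{\rm Mp}}

\begin{document}

\title[The phase constants of quantum Teichm\"uller space]{A short computation of the phase constants for the irreducible representations of quantum Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum shear coordinates of an ideal triangulation of a punctured surface act irreducibly on a Hilbert space once a real number is fixed for each puncture. H.~K.~Kim constructed unitary intertwiners for the changes of triangulations, and computed the phase constants in their relations up to eighth roots of unity. We give a short proof of his theorem, and determine the constants up to sign. All the linear intertwiners are instances of one metaplectic operator, and the pentagon relation is obtained by comparing a path of two flips with a path of three. A tropical point of the Teichm\"uller space normalizes the operators. It also repairs the original normalization, which fails when the puncture parameters are nonzero.
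\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$ from which $s\ge 1$ points have been removed, and suppose that $r=3g-3+s$ is positive. Each ideal triangulation $T$ of $S$ provides shear coordinates $x_e$, $e\in T$, on the enhanced Teichm\"uller space, with constant Poisson brackets $\{x_e,x_f\}=\varepsilon_{ef}$. The quantum theory, which began with Kashaev \cite{Kash} and Chekhov-Fock \cite{CF}, asks for self-adjoint operators satisfying
$$
[\wh{x}_e,\wh{x}_f]=2\pi\ii\hbar\,\varepsilon_{ef}\cdot{\rm Id},
$$
and for a unitary operator $\bK_{T,T'}$ that realizes the quantum coordinate change between any two triangulations. One then has
\begin{align}
\label{eq:consistency}
\bK_{T,T'}\,\bK_{T',T''}=c_{T,T',T''}\,\bK_{T,T''}
\end{align}
for some {\em phase constants} $c_{T,T',T''}\in{\rm U}(1)$. These govern the resulting central extension of the mapping class group \cite{FuKa} \cite{Xu}.

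For the reducible representations of Fock-Goncharov \cite{FG09}, the constants are trivial \cite{K16}. The irreducible representations are labeled by a real function $\lambda$ on the set of punctures. Goncharov-Shen \cite{GS} treat them for general cluster varieties, with intertwiners defined up to a unitary scalar. Kim \cite{K} fixed the scalars by means of the Shale-Weil theory. His main theorem \cite[Thm.4.9]{K} says that, up to powers of $e^{\ii\pi/4}$, the pentagon relation contributes the inverse of
$$
\alpha_\hbar=e^{\frac{\ii\pi}{24}(\hbar+\hbar^{-1})},
$$
while the other relations contribute nothing. The present paper gives a new proof of this.

\begin{theorem}[summary of the results]
Let $\hbar>0$ and $\lambda$ be arbitrary. For each $T$ and each symplectic decomposition for $T$, the operators $\wh{x}_e$ act irreducibly on $L^2(\mathbb{R}^r)$. There are unitary intertwiners for the flips, the label-changes and the decomposition-changes. They satisfy the relations of the symplectic Ptolemy groupoid up to sign, except that a pentagon contributes $\pm\alpha_\hbar^{-\varepsilon_{ij}}$ (Thm.\ref{thm:main}). Each constant in eq.\eqref{eq:consistency} is, up to sign, an explicit power of $\alpha_\hbar$ (Cor.\ref{cor:formula}). If $g\ge2$ and $\hbar$ avoids a discrete set, the projective representation of the group of mapping classes preserving $\lambda$ has a nontrivial cohomology class (Cor.\ref{cor:MCG}).
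\end{theorem}

The proof in \cite{K} works with induced representations of a degenerate Heisenberg group, and with four families of maps between their models. It compares the two signed forms of the flip operator by a computation in a special polarization. It then reorders long words in these maps, and appeals to the theory of tropical sign sequences. We replace all this by one operator $\bM(C)$ and one lemma (Lem.\ref{lem:M}). The two signed forms become equal in one line, and a nondegeneracy argument reduces the pentagon to a calculation in a plane. The analytic inputs are the two classical ones also used in \cite{K}: the metaplectic representation, and the functional equations of the quantum dilogarithm. No lemma of \cite{K} is used.

Three assertions of \cite{K} need to be amended, and we prove them in the amended form.
\begin{enumerate}
\item[(a)] The pentagon constant is stated there as $\alpha_\hbar^{-1}$ for both values $\varepsilon_{ij}=\pm1$. Reversing a loop inverts its constant, so it must be $\alpha_\hbar^{-\varepsilon_{ij}}$.
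\item[(b)] For $\lambda=0$, our operators are those of \cite{K} up to powers of $e^{\ii\pi/4}$. For $\lambda\ne0$, the Weil intertwiners of \cite{K} are not always defined, and those that are defined violate one of the asserted identities (Rem.\ref{rem:failure}). Our operators differ from them only by scalars, and satisfy all the identities.
\item[(c)] The cohomology class cannot be nontrivial for every surface, since for the once-punctured torus it lies in $H^2({\rm SL}_2(\mathbb{Z});{\rm U}(1))=0$.
\end{enumerate}
We prove the intertwining equations for the operators $\wh{x}_e$ themselves. Their version on the Fock-Goncharov Schwartz spaces, which \cite{K} refers to \cite{FG09} and does not use for the main theorem, is not discussed here.

Several ideas are borrowed. The shape of the flip operator comes from \cite{CF} \cite{FG09} \cite{K}, and its two signed forms from Keller \cite{Ke} and Kashaev-Nakanishi \cite{KN}. Reading the pentagon as two maximal green sequences is due to Keller \cite{Ke}. The signs of a path at a tropical point are used by Ishibashi-Kano \cite{IK}, and sign counts give the constants in Nakanishi's classical dilogarithm identities \cite{Na}. What we add is the normalization by a tropical point, and the resulting proof.

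\section{The Schr\"odinger representations and the transport operators}

\subsection{The metaplectic group}

Let $\mathscr{H}=L^2(\mathbb{R}^r)$, and let $\mathscr{S}\subset\mathscr{H}$ be the ordinary Schwartz space. Let $W$ be the real span of the operators $t_j$ and $-\ii\,\partial/\partial t_j$, $j=1,\ldots,r$. It is a symplectic space, with $[a,b]=\ii\,\omega(a,b)$. Each element of $W+\mathbb{R}$ is essentially self-adjoint on $\mathscr{S}$, and we identify it with its closure. The unitary operators $e^{\ii a}$, $a\in W$, preserve $\mathscr{S}$ and act irreducibly on $\mathscr{H}$.

\begin{proposition}[Shale \cite{Sh}, Weil \cite{We}; see {\cite[Ch.4]{Fol}}]
There is a group $\Mp$ of unitary operators on $\mathscr{H}$, preserving $\mathscr{S}$, whose conjugation action gives a surjection $\Mp\to{\rm Sp}(W)$ with kernel $\{\pm1\}$. It contains the multiplication by $e^{\ii Q(t)}$ for each real quadratic form $Q$.
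\end{proposition}

Every nonzero $a\in W$ is conjugate to $t_1$ under $\Mp$. Hence $e^{a^2/2\ii}\in\Mp$. For the same reason, the Leibniz rule gives
\begin{align}
\label{eq:Leibniz}
h(a)\,b\,h(a)^{-1}=b+[a,b]\,(h'/h)(a)\quad\mbox{on }\mathscr{S},\qquad\forall a,b\in W+\mathbb{R},
\end{align}
for each smooth $h:\mathbb{R}\to{\rm U}(1)$ whose derivatives grow at most polynomially. We write ${\bf A}\doteq{\bf B}$ for ${\bf A}=\pm{\bf B}$.

\subsection{The Schr\"odinger representation}

Let $V$ be a real vector space with a skew-symmetric form $B$ of rank $2r$ and radical $V^\perp$, and fix a linear form $\xi\in V^*$. A \ul{\bf symplectic decomposition} $\mathcal{D}$ is a family of vectors $w_1,\ldots,w_r,v_1,\ldots,v_r$ with
$$
B(w_i,w_j)=B(v_i,v_j)=0,\qquad B(w_i,v_j)=\delta_{ij}.
$$
In \cite{K}, it is recorded as $\ell={\rm span}\{w_j\}$ and $\mathcal{B}=(v_j)$. The \ul{\bf Schr\"odinger representation} for $\mathcal{D}$ is the linear map $V\to W+\mathbb{R}$, $v\mapsto\wh{v}$, given by
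$$
\wh{w}_j=\sqrt{2\pi\hbar}\;t_j,\qquad \wh{v}_j=-\ii\sqrt{2\pi\hbar}\;\partial/\partial t_j,\qquad \wh{z}=\sqrt{2\pi\hbar}\;\xi(z)\quad(z\in V^\perp).
$$
It is irreducible, satisfies $[\wh{u},\wh{v}]=2\pi\ii\hbar\,B(u,v)$, and depends on $\xi$ only through $\xi|_{V^\perp}$.

Write $\wh{v}=\sqrt{2\pi\hbar}\,(v^\circ+o(v))$ with $v^\circ\in W$ and $o\in V^*$. Then $v\mapsto v^\circ$ is a symplectic isomorphism $V/V^\perp\to W$. As $\xi-o$ vanishes on $V^\perp$, there is a unique $a\in W$ with $\omega(v^\circ,a)=\xi(v)-o(v)$ for all $v$. By eq.\eqref{eq:Leibniz}, the operator $E=e^{\ii a}$ satisfies
\begin{align}
\label{eq:E}
E\,\wh{v}\,E^{-1}=\sqrt{2\pi\hbar}\,(v^\circ+\xi(v)),\qquad\forall v\in V.
\end{align}

\subsection{The transport operators}

Let $(V',B',\xi',\mathcal{D}')$ be a second set of such data. Call a linear isomorphism $C:V'\to V$ \ul{\bf admissible} if it preserves the skew-symmetric forms and $\xi\circ C=\xi'$. No condition is placed on the decompositions.

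\begin{definition}
For an admissible $C$, take $U\in\Mp$ with $U\,v^\circ\,U^{-1}=(Cv)^\circ$ for all $v\in V'$. The \ul{\bf transport operator} is $\bM(C)=E^{-1}\,U\,E'$. It is well-defined up to sign.
\end{definition}

For $v\in V$, consider the Gaussian and the transvection
$$
\bG(v)=e^{\wh{v}^{\,2}/(4\pi\ii\hbar)},\qquad \tau_v(u)=u+B(v,u)\,v.
$$
Note that neither $\bM(C)$ nor $\bG(v)$ depends on $\hbar$.

\begin{lemma}[the properties of the transport operators]
\label{lem:M}
One has:
\begin{enumerate}
\item[\rm(1)] $\bM(C)\,\wh{v}\,\bM(C)^{-1}=\wh{Cv}$ for all $v\in V'$.
\item[\rm(2)] $\bM(C_1)\,\bM(C_2)\doteq\bM(C_1C_2)$. If the two sets of data coincide, then $\bM({\rm id})\doteq{\rm Id}$.
\item[\rm(3)] $\bG(v)\,\wh{u}\,\bG(v)^{-1}=\wh{\tau_vu}$ for all $u,v\in V$. If $\xi(v)=0$, then $\tau_v$ is admissible, and $\bG(v)\doteq\bM(\tau_v)$ when the decomposition $\mathcal{D}$ is used on both sides.
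\end{enumerate}
\end{lemma}

{\it Proof.} The part (1) follows from eq.\eqref{eq:E} and $\xi\circ C=\xi'$. In (2), the inner factors $E$ cancel, and an element of $\Mp$ is determined up to sign by its action on $W$. The first formula of (3) is eq.\eqref{eq:Leibniz}. If $\xi(v)=0$, then $E\,\bG(v)\,E^{-1}=e^{(v^\circ)^2/2\ii}$. This operator lies in $\Mp$, and it conjugates $u^\circ$ to $(\tau_vu)^\circ$ by eq.\eqref{eq:Leibniz}. \qed

\section{The irreducible representations of the quantum Teichm\"uller space}

\subsection{The ideal triangulations and the flips}

For an ideal triangulation $T$, let $V_T$ be the real span of its shear coordinates $x_e$, with the form $B_T(x_e,x_f)=\varepsilon_{ef}$. If $a$ is the inner edge of a self-folded triangle and $b$ is the enclosing loop, we use the sum of their two shear coordinates as $x_a$. With this standard convention, $\varepsilon$ is the exchange matrix of \cite{FST}, and no flip has to be excluded below \cite[\S9]{AB}.

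For a flip $T\leadsto T'$ at $k$, the new edge is again called $k$. For each sign $\epsilon$, define $C_k^{(\epsilon)}:V_{T'}\to V_T$ by
$$
C_k^{(\epsilon)}(x_k')=-x_k,\qquad C_k^{(\epsilon)}(x_e')=x_e+[\epsilon\,\varepsilon_{ek}]_+\,x_k\quad(e\ne k),
$$
where $[y]_+=\max(y,0)$. We recall three classical facts.
\begin{enumerate}
\item[(T1)] \cite{BL} \cite{FG07} The form $B_T$ has rank $2r$. Its radical has a basis $\{x_p\}$ indexed by the punctures. As a function on the enhanced Teichm\"uller space, $x_p$ is the signed boundary length at $p$, so it does not depend on $T$.
\item[(T2)] \cite{FG07} \cite{FG09} \cite{FST} Both maps $C_k^{(\epsilon)}$ preserve the forms; this is the mutation rule for $\varepsilon$. The coordinate functions are related by $x_k'=-x_k$ and
$$
x_e'=x_e+[\varepsilon_{ek}]_+\,x_k-\varepsilon_{ek}\log(1+e^{x_k})\qquad(e\ne k).
$$
\item[(T3)] \cite[\S3]{FST} Suppose that the edges $i\neq j$ can be flipped alternately. If $\varepsilon_{ij}=0$, four flips return to $T$, forming a \ul{\bf square}. If $\varepsilon_{ij}=\pm1$, five flips return to $T$ with $i$ and $j$ exchanged, forming a \ul{\bf pentagon}. The graph of triangulations and flips is connected, and becomes simply connected when the squares and the pentagons are filled in.
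\end{enumerate}
Since $\varepsilon'_{ek}=-\varepsilon_{ek}$, the inverse of $C_k^{(\epsilon)}$ is the map $C_k^{(-\epsilon)}$ of the reverse flip. Since $[y]_+-y=[-y]_+$, we also have
\begin{align}
\label{eq:transvection}
C_k^{(-)}=\tau_{x_k}\circ C_k^{(+)}.
\end{align}

\subsection{The tropical points}

A \ul{\bf tropical point} is a family $\xi$ of linear forms $\xi_T\in V_T^*$ such that, for each flip,
$$
\xi_{T'}=\xi_T\circ C_k^{(\epsilon)}\qquad\mbox{whenever}\quad\epsilon\,\xi_T(x_k)\le0.
$$
We call such an $\epsilon$ a \ul{\bf $\xi$-sign} of the flip. For a $\xi$-sign, $C_k^{(\epsilon)}$ is admissible, and $-\epsilon$ is a $\xi$-sign of the reverse flip. The following is well known \cite{FG07}.

\begin{lemma}[the existence of tropical points]
Any linear form on one $V_T$ extends to a tropical point, and the values $\xi_T(x_p)$ do not depend on $T$.
\end{lemma}

{\it Proof.} Let $m_t$ be the point with $T$-coordinates $t\,\xi_T(x_e)$. For any $T'$ and $x\in V_{T'}$, put $\xi_{T'}(x)=\lim_{t\to+\infty}x(m_t)/t$. By (T2) and induction along flips, these limits exist. They obey the formulas of (T2) with $\log(1+e^y)$ replaced by $[y]_+$, which is the required rule. The last claim follows from (T1). \qed

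\medskip

From now on we fix a tropical point $\xi$ with $\xi_T(x_p)=-\lambda(p)$, the minus sign matching the convention of \cite{K}. If $\lambda=0$, we take $\xi=0$; the reader may wish to keep this case in mind.

An object of the \ul{\bf symplectic Ptolemy groupoid} ${\rm SPt}(S)$ is a triangulation $T$ with labeled edges, together with a symplectic decomposition of $(V_T,B_T)$. There is exactly one morphism from any object to any other. Each object carries the irreducible Schr\"odinger representation of $V_T$ on $\mathscr{H}$, which depends on $\lambda$ but not otherwise on $\xi$.

\subsection{The quantum dilogarithm function}

For real $x$, let
$$
\Phi(x)=\Phi^\hbar(x)=\exp\Big(-\frac14\int_\Omega\frac{e^{-\ii px}}{\sinh(\pi p)\sinh(\pi\hbar p)}\,\frac{dp}{p}\Big),
$$
where $\Omega$ follows the real axis and passes above the origin.

\begin{proposition}[\cite{Fa} \cite{FKV} \cite{Wo}]
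One has $|\Phi(x)|=1$ and
\begin{align}
\label{eq:reflexivity}
\alpha_\hbar^2\,\Phi(x)\,\Phi(-x)=e^{x^2/(4\pi\ii\hbar)}.
\end{align}
If $P,Q\in W+\mathbb{R}$ satisfy $[P,Q]=2\pi\ii\hbar$, then
\begin{align}
\label{eq:pentagon}
\Phi(P)\,\Phi(Q)=\Phi(Q)\,\Phi(P+Q)\,\Phi(P).
\end{align}
\end{proposition}

The \ul{\bf quantum logarithm} $\phi^\hbar=2\pi\ii\hbar\,\Phi'/\Phi$ is the deformation of $\log(1+e^x)$ used in \cite{CF}. The integral formula shows that it and all its derivatives are bounded for $x\le0$, and eq.\eqref{eq:reflexivity} gives $\phi^\hbar(x)-\phi^\hbar(-x)=x$. So eq.\eqref{eq:Leibniz} applies to $h=\Phi$.

\subsection{The intertwiners}

The operator for a morphism $O\leadsto O'$ maps the representation space of $O'$ to that of $O$.

The space $V_T$ does not involve the labels. So, for a decomposition-change and for a label-change by $\sigma$, we can put
$$
\bF=\bM({\rm id}),\qquad\bP_\sigma=\bM({\rm id}).
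$$
For a flip at $k$, we define the two \ul{\bf monomial transformation parts} by
$$
{\bK'_k}^{(\eta)}=\bM(C_k^{(\eta)})\ \mbox{ for a $\xi$-sign $\eta$},\qquad{\bK'_k}^{(-)}=\bG(x_k)\,{\bK'_k}^{(+)}.
$$
If $\xi_T(x_k)=0$, both signs are $\xi$-signs. The two choices of $\eta$ then agree up to sign, by eq.\eqref{eq:transvection} and Lem.\ref{lem:M}(2),(3). In all cases, Lem.\ref{lem:M}(1),(3) and eq.\eqref{eq:transvection} show that conjugation by ${\bK'_k}^{(\epsilon)}$ sends $\wh{v}$ to the operator representing $C_k^{(\epsilon)}v$. The \ul{\bf mutation intertwiner} is
$$
\bK_k^{(\epsilon)}=\alpha_\hbar^{\epsilon}\;\Phi(\epsilon\,\wh{x}_k)^{\epsilon}\;{\bK'_k}^{(\epsilon)}.
$$

\begin{proposition}[the independence of the sign, and the intertwining equations]
One has $\bK_k^{(+)}=\bK_k^{(-)}$. This operator, denoted by $\bK_k$, preserves $\mathscr{S}$, on which it realizes the Chekhov-Fock coordinate change:
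$$
\bK_k\,\wh{x'_k}\,\bK_k^{-1}=-\wh{x}_k,\qquad \bK_k\,\wh{x'_e}\,\bK_k^{-1}=\wh{x}_e+[\varepsilon_{ek}]_+\,\wh{x}_k-\varepsilon_{ek}\,\phi^\hbar(\wh{x}_k)\quad(e\ne k).
$$
\end{proposition}

{\it Proof.} By eq.\eqref{eq:reflexivity}, $\alpha_\hbar^{-1}\Phi(-\wh{x}_k)^{-1}\bG(x_k)=\alpha_\hbar\Phi(\wh{x}_k)$, which is the first claim. For the rest, take $\epsilon=+$ and apply eq.\eqref{eq:Leibniz} with $h=\Phi$. \qed

\subsection{The comparison with the original operators}

This subsection is not needed for the proof of Thm.\ref{thm:main}. In \cite{K}, each of $\bF$, $\bP_\sigma$ and ${\bK'_k}^{(\epsilon)}$ is, as an operator on $L^2(\mathbb{R}^r)$, a Weil intertwiner given by an integral formula. It has the same conjugation action as our operator of the same name, so by irreducibility the two differ by a scalar.

If $\lambda=0$, everything descends to $V_T/V_T^\perp$. Our operators then lie in $\Mp$. Those of \cite{K} are the Shale-Weil operators of \cite[\S1.6]{LV}, which lie in $e^{\ii\pi\mathbb{Z}/4}\cdot\Mp$ \cite[\S1.7]{LV}. So the scalars are powers of $e^{\ii\pi/4}$, and Thm.\ref{thm:main} gives the identities for the very operators of \cite{K}.

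\begin{remark}[the need for a new normalization when $\lambda\ne0$]
\label{rem:failure}
We use the notation of \cite[\S2]{K}, with $r=1$. Let $B(w,v)=1$, and let $z\in V^\perp$ have central character $f(z)\ne0$. The integral defining $\bF$ requires the characters of the two Lagrangians to agree on their intersection. This fails for $\mathbb{R}w$ and $\mathbb{R}(w+z)$.

For the transverse triple $\mathbb{R}w$, $\mathbb{R}v$, $\mathbb{R}(w+v+z)$, all three integrals are defined. Substitute $e^{t(w+v+z)}=e^{tw}e^{tv}e^{tz-t^2c/2}$ in their cyclic composition, and use the Fourier inversion formula. The composition is a positive multiple of the scalar
$$
\int_\mathbb{R}e^{-\ii(t^2/2+f(z)t)}\,dt=\sqrt{2\pi}\;e^{-\ii\pi/4}\,e^{\ii f(z)^2/2}.
$$
So $\bF\bF=\bF$ does not hold up to eighth roots of unity. Lion's composition theorem \cite{Li} fixes one linear form on the whole Lie algebra, whereas in \cite{K} this form varies with the Lagrangian. In our construction, $\xi_T$ is the fixed form.
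\end{remark}

\section{The phase constants for the compositions of the intertwiners}

\subsection{The main theorem}

Each product below is taken along a path in ${\rm SPt}(S)$, with the factors written from left to right in the order of the path. The symplectic decompositions along the path are arbitrary, and so are the signs $\epsilon$ of the flip operators.

\begin{theorem}[the operator identities for the elementary morphisms]
\label{thm:main}
Let $\hbar>0$ and $\lambda$ be arbitrary. In {\rm(1)--(3)}, the path starts and ends at the same object, whose exchange matrix is $\varepsilon$.
\begin{enumerate}
\item[\rm(1)] (the twice-flip identity) $\bK_k\,\bK_k\doteq{\rm Id}$.
\item[\rm(2)] (the square identity) If $\varepsilon_{ij}=0$ and $i\ne j$, then $\bK_i\,\bK_j\,\bK_i\,\bK_j\doteq{\rm Id}$.
\item[\rm(3)] (the pentagon identity) If $\varepsilon_{ij}=\pm1$, then
$$
\bK_i\,\bK_j\,\bK_i\,\bK_j\,\bK_i\,\bP_{(ij)}\doteq\alpha_\hbar^{-\varepsilon_{ij}}\cdot{\rm Id}.
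$$
\item[\rm(4)] (the trivial relations) Whenever the two sides have the same endpoints,
\begin{gather*}
\bF\bF\doteq\bF,\qquad\bP_\sigma\bP_\gamma\doteq\bP_{\sigma\circ\gamma},\qquad\bP_{\rm Id}\doteq\bF,\qquad\bP_\sigma\bF\doteq\bF\bP_\sigma,\\
\bF\,\bK_k\doteq\bK_k\,\bF,\qquad\bK_k\,\bP_\sigma\doteq\bP_\sigma\,\bK_{\sigma(k)}.
\end{gather*}
\end{enumerate}
Hence these operators define a projective unitary representation of ${\rm SPt}(S)$.
\end{theorem}

\subsection{A proof of the operator identities}

Consider a path of $n$ flips starting at $T$, at the edges $k_1,\ldots,k_n$, with $\xi$-signs $\eta_1,\ldots,\eta_n$. Put
$$
C_a=C_{k_a}^{(\eta_a)},\qquad c_a=C_1\cdots C_{a-1}(x_{k_a})\in V_T.
$$
Write each flip operator using its $\xi$-sign, and move the transport operators to the right by Lem.\ref{lem:M}(1),(2). This gives
\begin{align}
\label{eq:path}
\bK_{k_1}\cdots\bK_{k_n}\doteq\alpha_\hbar^{\eta_1+\cdots+\eta_n}\;\Phi(\eta_1\wh{c}_1)^{\eta_1}\cdots\Phi(\eta_n\wh{c}_n)^{\eta_n}\;\bM(C_1\cdots C_n).
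\end{align}
Just before the $a$-th flip, the value of $\xi$ on $x_{k_a}$ is $\xi_T(c_a)$. So we get the following by induction on $a$.
\begin{enumerate}
\item[($*$)] If the vectors $c_a$ computed with all signs $+$ satisfy $\xi_T(c_a)\le0$, then $+$ is a $\xi$-sign of every flip of the path.
\end{enumerate}

\medskip

\ul{\it The trivial relations.} The first four are Lem.\ref{lem:M}(2). For the last two, move $\bM({\rm id})$ across the factor $\Phi$ by Lem.\ref{lem:M}(1), and absorb it by Lem.\ref{lem:M}(2). Therefore we may ignore the labels, and use one fixed decomposition for each triangulation.

\medskip

\ul{\it The twice-flip identity.} Take the $\xi$-signs $\eta,-\eta$. Then $c_1=x_k$, $c_2=-x_k$ and $C_1C_2={\rm id}$, so everything cancels in eq.\eqref{eq:path}.

Thus reversing a path inverts its operator, up to sign. Moving the base point of a loop conjugates its operator, so in (2) and (3) we may start at any vertex.

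\medskip

\ul{\it The square identity.} The flip at $i$ negates $\xi(x_i)$ and preserves $\xi(x_j)$, and symmetrically for $j$. So we can start at a vertex $T$ where both are $\le0$. Consider the two paths from $T$ to the opposite vertex, with all signs $+$. Their vectors $c_a$ are $x_i,x_j$ and $x_j,x_i$, so ($*$) applies. The flip at $i$ preserves each $\varepsilon_{ej}$, and the flip at $j$ preserves each $\varepsilon_{ei}$. Hence for both paths $C_1C_2$ is the map
$$
x_i\mapsto-x_i,\qquad x_j\mapsto-x_j,\qquad x_e\mapsto x_e+[\varepsilon_{ei}]_+x_i+[\varepsilon_{ej}]_+x_j\quad(e\ne i,j).
$$
As $\Phi(\wh{x}_i)$ commutes with $\Phi(\wh{x}_j)$, eq.\eqref{eq:path} gives the same operator for both paths.

\medskip

\ul{\it The pentagon identity.} The loop beginning with $j$ is the reverse of the loop beginning with $i$, so we may assume $\varepsilon_{ij}=1$. At each vertex of the loop, call $i$ the edge about to be flipped and $j$ the edge just created. Then $\varepsilon_{ij}=1$ at every vertex.

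We first find a vertex where $\xi(x_i)\le0$ and $\xi(x_j)\le0$; if $\lambda=0$, any vertex will do. Let $y_a$ be the value of $\xi(x_i)$ at the $a$-th vertex, $a\in\mathbb{Z}/5$. There $\xi(x_j)=-y_{a-1}$, and the rule for a tropical point reads
$$
y_{a-1}+y_{a+1}=[y_a]_+.
$$
So the $y_a$ are not all negative. Looking at the smallest one, we see that they are not all positive either. Hence $y_{a-1}\ge0\ge y_a$ for some $a$. Let $T$ be this vertex.

Follow the two paths from $T$ to the vertex $T''$ that lies two steps ahead, using the sign $+$ throughout. We record the images in $V_T$ of the basis vectors of the edges $i,j$, each edge keeping its name under a flip. A flip replaces its own vector $c$ by $-c$, and the other vector $d$ by $d+[B_T(d,c)]_+\,c$. We obtain
\begin{align*}
(x_i,x_j)&\xrightarrow{\ i\ }(-x_i,\,x_j)\xrightarrow{\ j\ }(-x_i,\,-x_j),\\
(x_i,x_j)&\xrightarrow{\ j\ }(x_i+x_j,\,-x_j)\xrightarrow{\ i\ }(-x_i-x_j,\,x_i)\xrightarrow{\ j\ }(-x_j,\,-x_i).
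\end{align*}
The vectors $c_a$ are $x_i,\,x_j$ for the short path, and $x_j,\,x_i+x_j,\,x_i$ for the long one. So ($*$) applies to both.

Let $C,\widetilde{C}:V_{T''}\to V_T$ be the two composite maps. The two paths give opposite names to the two new edges of $T''$. Hence $C$ and $\widetilde{C}$ agree on the plane spanned by these edges, and send it onto $\Pi={\rm span}\{x_i,x_j\}$. For any other edge $e$, both maps send its basis vector into $x_e+\Pi$, so the difference $u$ of the two images lies in $\Pi$. Since both maps preserve the forms, $B_T(u,\Pi)=0$. But $B_T$ is nondegenerate on $\Pi$, so $u=0$. Thus $C=\widetilde{C}$.

By eq.\eqref{eq:path}, the operators of the two paths are, up to sign,
$$
\alpha_\hbar^2\;\Phi(\wh{x}_i)\,\Phi(\wh{x}_j)\;\bM(C)\qquad\mbox{and}\qquad\alpha_\hbar^3\;\Phi(\wh{x}_j)\,\Phi(\wh{x}_i+\wh{x}_j)\,\Phi(\wh{x}_i)\;\bM(C).
$$
The operator of the loop is the first times the inverse of the second. By eq.\eqref{eq:pentagon}, it is $\pm\alpha_\hbar^{-1}$.

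\medskip

Finally, (1)--(4) and (T3) show that any two objects are joined by a path, and that the operator of every closed path is a scalar. \qed

\subsection{A formula for the phase constants}

Choose a tropical point $\zeta$ whose coordinates for one triangulation are linearly independent over $\mathbb{Q}$. The maps $C_k^{(\epsilon)}$ are invertible over $\mathbb{Z}$, so no coordinate of $\zeta$ ever vanishes, and each flip has a unique $\zeta$-sign. For a path $\gamma$, let $\bK_\gamma$ be its operator, and let $n(\gamma)$ be the sum of the $\zeta$-signs of its flips.

\begin{corollary}[the phase constant of a loop]
\label{cor:formula}
For each closed path $\gamma$, one has $\bK_\gamma\doteq\alpha_\hbar^{n(\gamma)}\cdot{\rm Id}$. If the three operators in eq.\eqref{eq:consistency} are defined by paths $\gamma_1,\gamma_2,\gamma_3$, in this order, then
$$
c_{T,T',T''}=\pm\,\alpha_\hbar^{\,n(\gamma_1)+n(\gamma_2)-n(\gamma_3)}.
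$$
\end{corollary}

{\it Proof.} The number $n$ is additive, and changes sign under reversal. The above choice of base points applies also to $\zeta$. It gives $n=2-2=0$ for a square, and $n=2-3=-1$ for a pentagon with $\varepsilon_{ij}=1$. Now use Thm.\ref{thm:main} and (T3). \qed

\medskip

In particular, $-n(\gamma)$ is the signed number of pentagons in any disc bounded by $\gamma$.

\section{The conclusion and beyond}

\subsection{The projective representations of the mapping class group}

Let $\Gamma$ be the group of mapping classes that preserve $\lambda$. It acts on ${\rm SPt}(S)$, and the objects $O$ and $\psi O$ carry the same operators $\wh{x}_{\psi e}=\wh{x}_e$ on $\mathscr{H}$. Fix $O$, choose a path $\gamma_\psi$ from $O$ to $\psi O$ for each $\psi\in\Gamma$, and put $\pi(\psi)=\bK_{\gamma_\psi}$.

Translating an elementary morphism by $\psi$ does not change the factor $\Phi(\wh{x}_k)$. By irreducibility, it multiplies each of ${\bK'_k}^{(+)}$, $\bF$ and $\bP_\sigma$ by a scalar. This scalar is independent of $\hbar$, because these operators are. It is $\pm1$ if $\lambda=0$, since $\xi=0$ is $\Gamma$-invariant. So Cor.\ref{cor:formula} gives
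\begin{gather*}
\pi(\psi_1)\,\pi(\psi_2)\doteq b(\psi_1,\psi_2)\;\alpha_\hbar^{\,n(\psi_1,\psi_2)}\;\pi(\psi_1\psi_2),\\
n(\psi_1,\psi_2)=n(\gamma_{\psi_1})+n(\psi_1\gamma_{\psi_2})-n(\gamma_{\psi_1\psi_2}),
\end{gather*}
where $b(\psi_1,\psi_2)\in{\rm U}(1)$ is independent of $\hbar$, and equals $1$ if $\lambda=0$.

\begin{corollary}[the nontriviality of the cohomology class]
\label{cor:MCG}
Let $g\ge2$. For each $\lambda$, the class of $\pi$ in $H^2(\Gamma;{\rm U}(1))$ is nontrivial for all $\hbar$ outside a discrete subset of $(0,\infty)$. For $\lambda=0$, it is nontrivial whenever $\hbar+\hbar^{-1}$ is irrational.
\end{corollary}

{\it Proof.} The integral $2$-cocycle $-n$ counts pentagons, which are the $2$-cells dual to the ribbon graphs with one five-valent vertex. So its rational class is, up to sign, the dual of the Witten cycle formed by these graphs. This dual is $12\kappa_1$, by Penner and Arbarello-Cornalba \cite{AC96}; see also \cite[Thm.0.1]{Ig}. For $g\ge2$, the class $\kappa_1$ is nonzero in $H^2(\mathcal{M}_{g,s};\mathbb{Q})$, by \cite[Thm.2.2]{AC98} read modulo the boundary classes.

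Hence the pure mapping class group, which lies in $\Gamma$, has an integral $2$-cycle $Z$ with $n(Z)\ne0$. The class of $\pi$ takes the value $\pm\,b(Z)\,\alpha_\hbar^{n(Z)}$ on $Z$. This can be $1$ only if $\hbar+\hbar^{-1}$ lies in a fixed arithmetic progression, which consists of rational numbers when $\lambda=0$. \qed

\subsection{The dependence on the puncture parameters}

For $\lambda\ne0$, the tropical point $\xi$ need not be invariant under $\Gamma$, and the factor $b$ records this. We expect $b$ to involve the Euler classes of the punctures, with coefficients quadratic in $\lambda$. We have not proved this, and it is not needed for any of the results above.

\end{document}
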